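# An Euler class proof of Kameko's theorem on torsion in classifying spaces of gauge groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kameko proved that the classifying space of the gauge group of the $PU(n)$-bundle of class $k$ over $S^2$ has $p$-torsion if and only if $p$ divides both $n$ and $k$. We give a short proof that treats all primes at once. It rests on one observation: the gauge group acts on a vector bundle over $S^2\times\mathbb{CP}^{n-1}$ whose Euler number is $k$. The proof also shows that the torsion in integral homology has exponent exactly $\gcd(n,k)$.

## 1. Introduction

Homology and cohomology have integer coefficients. Fix $n\ge 2$. For an integer $k$, let
$$M_k=\mathrm{Map}_k(S^2,BPU(n))$$
be the path component of the mapping space indexed by $k \bmod n\in\mathbb Z/n=\pi_2(BPU(n))$. It is the classifying space of the gauge group of the corresponding bundle. Note that $M_k=M_{k+n}$.

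**Theorem.** *Let $d=\gcd(n,k)$.*

*(a) Every torsion element of $H_*(M_k)$ is annihilated by $d$.*

*(b) $H_2(M_k)$ contains an element of order $d$.*

For a prime $p$, part (a) excludes $p$-torsion when $p\nmid d$, and part (b) produces it when $p\mid d$. This gives Kameko's result in full.

**Corollary** (Kameko [K, Theorem 1.1 and Corollary 1.2]). *The space $M_k$ has no $p$-torsion if $p\nmid n$, or if $p\mid n$ and $p\nmid k$. It has $p$-torsion if $p\mid n$ and $p\mid k$. In particular, it is torsion-free if and only if $k$ is prime to $n$.*

### Previous work

Tsukuda [Ts] showed that $M_1$ is torsion-free for $n=2$. Minowa [M] computed its cohomology ring and settled the analogous question for the special orthogonal groups.

The only written proof of the full Corollary that I know is Kameko's. It studies the fibration
$$BS^1\longrightarrow \mathrm{Map}_k(S^2,BU(n))\longrightarrow M_k \tag{$*$}$$
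and reduces the problem to computing restriction to the fibre on $H^2(-;\mathbb Z/p)$. That computation uses Takeda's free double suspension, Steenrod operations, Newton's identities, and the Jordan form of a companion matrix.

A shorter route through $(*)$ is implicit in the literature on vector bundles over curves. Atiyah and Bott [AB, §9] split the analogous fibration when rank and degree are coprime. The order of the associated Brauer class is found by computing weights of the scalar automorphisms; see, for example, [FP, §2.2]. In this spirit one can shorten Kameko's proof as follows:

1. Identify the fibre inclusion of $(*)$ with tensoring by a line bundle.
2. Extract two degree-two classes from the Künneth components of the universal $c_1$ and $c_2$.
3. Check that they restrict to $n$ and $(n-1)k$ times the generator of $H^2(BS^1)$.
4. Apply the Leray–Hirsch theorem at each prime not dividing $d$.

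### What is new

The proof below replaces the reduction to $(*)$ as well as the computation. It uses no second mapping space, no suspension or slant product, no Leray–Hirsch theorem, no cohomology operations, and no localization or reduction mod $p$. Its only characteristic class computation is
$$(ka+h)h^{n-1}=k\,ah^{n-1}\quad\text{in } H^*(S^2\times\mathbb{CP}^{n-1}).$$
This shows that $k$ itself annihilates the torsion. Since $k$ may be replaced by $k+n$, the two torsion-free cases of the Corollary need no separate treatment.

The conclusion is also stronger. The arguments above give no upper bound on the torsion at primes dividing $d$, whereas the Theorem gives its exact exponent. To my knowledge, both this proof and the sharp bound (a) are new.

The general tools are classical. Lemma 1 below is integration along the fibre [BH, §8], used as in Grothendieck's torsion index (see [To]) and Gottlieb's trace of an action [G2]. The decomposition $E\cong F^{\oplus d}$ used for (b) is a standard device in the moduli theory of bundles, and appears in [FP, §2.2].

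## 2. Standard facts

Besides textbook algebraic topology, we use two classical results. Both are also inputs to [K].

**(A)** (Bott [B].) The homology of $\Omega SU(n)$ is free, finitely generated in each degree, and zero in odd degrees.

**(B)** (Gottlieb [G1]; Atiyah–Bott [AB, §2].) Let $G$ be a compact Lie group and $P\to S^2$ a principal $G$-bundle with gauge group $\mathcal G$. The space $E\mathcal G$ of $G$-maps $P\to EG$ is a universal principal $\mathcal G$-bundle over the component of $\mathrm{Map}(S^2,BG)$ that classifies $P$.

Fix a point of $P$ above a base point $s_0\in S^2$. Evaluation there gives a homomorphism $\rho\colon\mathcal G\to G$ and a $\rho$-equivariant map $E\mathcal G\to EG$. This map covers $\mathrm{ev}\colon f\mapsto f(s_0)$. Thus (B) identifies $\mathrm{ev}$ with $B\rho$.

**Lemma 1.** *Let $\pi\colon T\to B$ be a fibre bundle over a simply connected base, whose fibre $X$ is a closed connected oriented $m$-manifold. Suppose that $e\in H^m(T)$ satisfies $\langle e|_X,[X]\rangle=k$. Then $k$ annihilates the kernel of $\pi^*\colon H^*(B)\to H^*(T)$.*

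*Proof.* No nonzero differential enters the top row of the Serre spectral sequence, so $E_\infty^{i,m}\subset E_2^{i,m}=H^i(B)$. The product of the permanent cycles $x\in E_2^{i,0}=H^i(B)$ and $e|_X\in E_2^{0,m}$ is $\pm kx\in E_\infty^{i,m}$. If $\pi^*x=0$, then $x$ is zero in $E_\infty^{i,0}$, so this product is zero. ∎

## 3. Proof of the Theorem

Put $G=PU(n)$. Let $a$ generate $H^2(S^2)$, let $L$ be a Hermitian line bundle on $S^2$ with $c_1(L)=ka$, and set
$$E=L\oplus\mathbb C^{n-1}.$$
Identify the fibre $E_{s_0}$ with $\mathbb C^n$. The principal $G$-bundle associated with $E$ has class $k\bmod n$. Its gauge group $\mathcal G$ consists of the continuous families $g=(g_s)_{s\in S^2}$ with $g_s\in PU(E_s)$, and $\rho(g)=g_{s_0}$. By (B), $M_k=B\mathcal G$.

The fibre of the fibration $\mathrm{ev}\colon M_k\to BG$ is a component of $\Omega^2BG\simeq\Omega G$, so it is homotopy equivalent to $\Omega SU(n)$. Both this fibre and $BG$ are simply connected and have finitely generated homology groups. Hence the same holds for $M_k$. The torsion subgroups of $H_i(M_k)$ and $H^{i+1}(M_k)$ are therefore isomorphic, and we may prove (a) in cohomology.

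### Proof of (a)

Let $\mathcal G$ act on $X=S^2\times\mathbb{CP}^{n-1}$, trivially on the first factor and through $\rho$ on the second. We apply Lemma 1 to the associated bundle
$$\pi\colon T=E\mathcal G\times_{\mathcal G}X\longrightarrow M_k .$$

**Step 1: $H^*(T)$ is torsion-free.** The group $G$ acts transitively on $\mathbb{CP}^{n-1}$ with stabilizer $(U(1)\times U(n-1))/S^1\cong U(n-1)$. Hence $EG\times_G\mathbb{CP}^{n-1}=BU(n-1)$. It follows that $T=S^2\times Q$, where $Q$ is the pullback
$$
\begin{array}{ccc}
Q&\longrightarrow&BU(n-1)\\
\downarrow&&\downarrow\\
M_k&\xrightarrow{\ \mathrm{ev}\ }&BG.
\end{array}
$$
The top arrow is a fibration with the same fibre as $\mathrm{ev}$, namely $\Omega SU(n)$. Its base and, by (A), its fibre have free cohomology concentrated in even degrees. Its Serre spectral sequence therefore collapses, and $H^*(Q)$ is free. So is $H^*(S^2\times Q)$.

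**Step 2: there is a class $e\in H^{2n}(T)$ with $\langle e|_X,[X]\rangle=k$.** Let $V\to X$ be the rank $n$ vector bundle with fibres
$$V_{(s,\ell)}=\mathrm{Hom}(\ell,E_s),\qquad s\in S^2,\quad \ell\subset E_{s_0}\text{ a line}.$$
The action of $\mathcal G$ on $X$ lifts to $V$, as follows. The maps $SU(E_s)\to PU(E_s)$ form an $n$-fold covering, and $S^2$ is simply connected. So each $g\in\mathcal G$ lifts to a continuous family $\tilde g_s\in SU(E_s)$, unique up to a constant $n$th root of unity. That constant cancels in the formula
$$g\cdot(s,\ell,\varphi)=\bigl(s,\ \tilde g_{s_0}\ell,\ \tilde g_s\circ\varphi\circ\tilde g_{s_0}^{-1}\bigr),$$
which therefore defines a fibrewise linear action of $\mathcal G$ on $V$. The action is continuous because, locally in $\mathcal G$, the lift $\tilde g$ can be chosen continuously.

Let $e$ be the Euler class of the complex vector bundle $E\mathcal G\times_{\mathcal G}V\to T$. On the fibre $X$ this bundle restricts to
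$$V=\bigl(L\otimes\mathcal O(1)\bigr)\oplus\mathcal O(1)^{\oplus(n-1)},$$
where $\mathcal O(1)$ is the dual of the tautological line bundle on $\mathbb{CP}^{n-1}$. Put $h=c_1(\mathcal O(1))$. Since $h^n=0$,
$$e|_X=(ka+h)\,h^{n-1}=k\,ah^{n-1}.$$
The class $ah^{n-1}$ generates $H^{2n}(X)$, and we use it to orient $X$. This proves the claim.

**Step 3: conclusion.** Let $x\in H^*(M_k)$ be a torsion class. By Step 1, $\pi^*x=0$. By Step 2 and Lemma 1, $kx=0$. The integer $k$ was arbitrary and $M_{k+n}=M_k$, so also $(k+n)x=0$. Hence $dx=0$. ∎

### Proof of (b)

Hermitian vector bundles on $S^2$ are classified by rank and degree. So $E\cong F\otimes\mathbb C^d$, where $F$ has rank $n/d$ and degree $k/d$. The rule $A\mapsto \mathrm{id}_F\otimes A$ defines a homomorphism $j\colon PU(d)\to\mathcal G$. Up to conjugation, $\rho j$ is the map $[A]\mapsto[I_{n/d}\otimes A]$.

The determinant identifies $\pi_1U(r)$ with $\mathbb Z$, and its quotient $\pi_1PU(r)$ with $\mathbb Z/r$. Since $\det(I_{n/d}\otimes A)=(\det A)^{n/d}$, the map $\rho j$ induces on fundamental groups the injection
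$$\mathbb Z/d\longrightarrow\mathbb Z/n,\qquad 1\longmapsto n/d.$$
By the Hurewicz theorem for $BPU(d)$ and $BPU(n)$, this injection is the composite
$$\mathbb Z/d=H_2(BPU(d))\xrightarrow{\ (Bj)_*\ }H_2(M_k)\xrightarrow{\ (B\rho)_*\ }H_2(BPU(n))=\mathbb Z/n .$$
So $(Bj)_*$ embeds $\mathbb Z/d$ in $H_2(M_k)$. ∎
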